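\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}

\title{Regularity of quotients of prime order via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Let $\sigma$ be an automorphism of prime order of a regular local ring $B$.
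  We give a short, elementary proof that the ring of invariants is regular if
  the elements $\sigma(b)-b$ generate a principal ideal. This criterion is due
  to Kir\'aly and L\"utkebohmert and contains a theorem of Wewers. The proof
  consists of one interpolation formula and a count of embedding dimensions.
\end{abstract}

\section*{Introduction}

Let a finite group $G$ act on a regular local ring $B$. If the order of $G$ is
invertible in $B$ and $G$ acts trivially on the residue field, then $A=B^G$ is
regular exactly when $G$ is generated by pseudo-reflections \cite{Serre67}.
For wild actions the action on the tangent space no longer decides the
question, even if $G$ has prime order.

For groups of prime order, Wewers \cite{Wewers10} showed that $A$ is regular
if the ideal of the fixed scheme is generated by a power of a regular
parameter and a further condition holds. His proof treats tame, totally wild
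and fierce ramification separately, and in the last case it uses completion
and inseparable descent.

Kir\'aly and L\"utkebohmert \cite[Theorem 2]{KL13} proved that it suffices for
this ideal to be principal. Theirs is the closest earlier work, and the
simplest earlier proof that we know. They show that $B$ is free over $A$, with
a basis $1,x,\ldots,x^{p-1}$. To do so, they compute iterated difference
quotients of all the powers $x^i$ in closed form (\cite[Lemma 4]{KL13}), expand
an element of $B$ over the fraction field of $A$, and remove the denominators
by a second, descending induction (\cite[Proposition 5]{KL13}). They conclude
by the theorem that regularity descends along faithfully flat maps. Totaro
\cite[\S 2]{Totaro24} has noted that their proof of freeness works for every
local domain.

The present note gives a shorter proof. From \cite{KL13} we keep the aim
$B=A[x]$ and the idea of dividing successively by the elements
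$\sigma^n(x)-x$. The new observation is that Neville's classical interpolation
recursion \cite{Neville34}, applied along an orbit of $G$, never leaves
$B[T]$. It therefore writes any given element of $B$ directly as a polynomial
in $x$ with invariant coefficients. No formula for the powers of $x$ is
needed, and there are no denominators to remove. Regularity then follows by
comparing two cotangent spaces, so that we also avoid the descent theorem and
the homological algebra behind it. (For a related quotient,
\cite[\S 2]{Totaro24} also proves regularity by counting generators.)

\section{The main result} \label{sec1}

\subsection{} \label{sec1.1}

Throughout, $(B,\m,k)$ is a noetherian regular local domain and $\sigma$ is an
automorphism of $B$ of prime order $p$. We put $G:=\gen{\sigma}$, $A:=B^G$ and
\[
     \I_\sigma:=\big(\,\sigma(b)-b \mid b\in B\,\big)\lhd B.
\]
This ideal is nonzero and $G$-stable, and $G$ acts trivially on
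$B/\I_\sigma$.

\begin{thm} \label{mainthm}
  If $\I_\sigma$ is principal, then $A$ is a noetherian regular local ring.
\end{thm}

We assume nothing about the characteristic, the field $k$ or the action on
$k$, and we do not assume that $B$ is finite over $A$. In particular, the
standing assumptions (a)--(c) of \cite[\S 1.1]{Wewers10} are not needed. The
main theorem of that paper, \cite[Theorem 1.3]{Wewers10}, is the following
special case.

\begin{cor} \label{cor1}
  Let $\pi\in\m\setminus\m^2$ and $\delta\in\NN$ satisfy
  \begin{enumerate}
  \item[{\rm (i)}] $\I_\sigma=(\pi^\delta)$,
  \item[{\rm (ii)}] $\I_\sigma=(\sigma(\pi)-\pi)$ or
    $\sigma(\pi)-\pi\in(\pi^{\delta+1})$.
  \end{enumerate}
  Then $A$ is regular.
\end{cor}

Indeed, (i) alone makes $\I_\sigma$ principal.

Theorem \ref{mainthm} is proved in Sections \ref{sec2} and \ref{sec3}. From
dimension theory we use two textbook facts: an integral extension of rings
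preserves the Krull dimension, and the dimension of a noetherian local ring is
at most its embedding dimension \cite[5.9--5.11, 11.15]{AM69}. We do not
address the converse of the theorem, which is asked for in
\cite[Question 1.7]{Wewers10} and conjectured in \cite{KL13}.

\subsection{} \label{sec1.2}

It is suggested in \cite[Remark 1.5]{Wewers10} that (ii) might follow from
(i). Although (ii) can be dropped, this implication fails in general. The
following example is not used in the proof.

\begin{exa} \label{exa1}
  Let $W$ be the ring of Witt vectors of $\overline{\mathbb{F}}_2$, and let
  $\sigma$ be the $W$-automorphism of $B=W[[u,v]]$ which exchanges $u$ and
  $v$. Then $\I_\sigma=(u-v)$. So (i) holds precisely for $\delta=1$ and
  $\pi=w(u-v)$ with $w\in B^\times$. For such a $\pi$ we have
  \[
      \sigma(\pi)-\pi=-(\sigma(w)+w)(u-v).
  \]
  Modulo $u-v$ the factor $\sigma(w)+w$ becomes $2w$, which is neither zero
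  nor a unit in $W[[u]]$. Hence (ii) fails for every choice of $\pi$.
\end{exa}

\section{Interpolation along an orbit} \label{sec2}

From now on $\I_\sigma$ is principal. We first choose the nodes of the
interpolation. This is the only step which uses that $p$ is prime.

\begin{lem} \label{lem2.1}
  There is an element $x\in B$ whose conjugates $x_i:=\sigma^i(x)$ satisfy
  \[
       \I_\sigma=(x_n-x_0), \qquad n=1,\ldots,p-1.
  \]
  In particular, $x_0,\ldots,x_{p-1}$ are pairwise distinct.
\end{lem}

\begin{proof}
  As $\I_\sigma$ is a nonzero principal ideal, we have
  $\m\I_\sigma\neq\I_\sigma$, and every element of
  $\I_\sigma\setminus\m\I_\sigma$ generates $\I_\sigma$. So there is an
  $x\in B$ whose class in $B/\m\I_\sigma$ is not fixed by $\sigma$. For
  $0<n<p$ this class is not fixed by $\sigma^n$ either, because $\sigma^n$
  generates $G$. Thus $x_n-x_0\in\I_\sigma\setminus\m\I_\sigma$. Finally,
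  $x_j-x_i=\sigma^i(x_{j-i}-x_0)\neq0$ for $0\leq i<j<p$.
\end{proof}

Fix such an $x$, and put $f:=\prod_{i=0}^{p-1}(T-x_i)\in A[T]$. For
$g\in B[T]$, let $g^\sigma$ be the polynomial obtained by applying $\sigma$ to
the coefficients of $g$. Then
\begin{equation} \label{eq2.1}
     g^\sigma(x_{i+1})=\sigma\big(g(x_i)\big) \qquad\text{for all $i\in\ZZ$.}
\end{equation}

\begin{prop} \label{prop2.1}
  The substitution $T\mapsto x$ induces an isomorphism $A[T]/(f)\cong B$.
\end{prop}

\begin{proof}
  Given $b\in B$, define $g_0:=b$ and
  \begin{equation} \label{eq2.2}
     g_n:=g_{n-1}+(T-x_0)\,\frac{g_{n-1}^\sigma-g_{n-1}}{x_n-x_0},
     \qquad n=1,\ldots,p-1.
  \end{equation}
  At each step the coefficients of the numerator lie in
  $\I_\sigma=(x_n-x_0)$. So $g_n\in B[T]$, and $\deg g_n\leq n$. We claim that
  \[
       g_n(x_i)=\sigma^i(b), \qquad i=0,\ldots,n.
  \]
  This is clear for $n=0$. If $g_{n-1}$ has the required values at
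  $x_0,\ldots,x_{n-1}$, then $g_{n-1}^\sigma$ has them at $x_1,\ldots,x_n$, by
  \eqref{eq2.1}. Hence the second summand in \eqref{eq2.2} vanishes at
  $x_0,\ldots,x_{n-1}$, while $g_n(x_n)=g_{n-1}^\sigma(x_n)=\sigma^n(b)$. The
  claim follows.

  The polynomial $g:=g_{p-1}$ takes the value $\sigma^i(b)$ at $x_i$ for every
  $i\in\ZZ$, and by \eqref{eq2.1} so does $g^\sigma$. Both have degree $<p$,
  and there are $p$ distinct nodes in the domain $B$, so $g=g^\sigma$. Thus
  $g\in A[T]$ and $g(x)=b$, which proves surjectivity.

  For injectivity, note that every class modulo $f$ contains a polynomial
  $h\in A[T]$ of degree $<p$. If $h$ vanishes at $x$, then it vanishes at all
  the $x_i$, so $h=0$.
\end{proof}

\begin{rem} \label{rem2.1}
  Formula \eqref{eq2.2} is Neville's rule for combining the interpolation
  polynomials on $x_0,\ldots,x_{n-1}$ and on $x_1,\ldots,x_n$. Along an orbit
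  the second polynomial is the conjugate of the first, and this is why the
  division is possible in $B$. The coefficient of $T^n$ in $g_n$ is the
  iterated quotient $b^{(n)}$ in the proof of \cite[Proposition 5]{KL13}.
  Keeping the whole polynomial, rather than this one coefficient, is what
  removes the computations made there.
\end{rem}

\section{The proof of Theorem \ref{mainthm}} \label{sec3}

The inverse of an invariant unit is invariant, so $A$ is local, with maximal
ideal $\m_A=A\cap\m$. Let $k_A$ be its residue field. By Proposition
\ref{prop2.1} we have $B=A\oplus Ax\oplus\cdots\oplus Ax^{p-1}$. Hence
$\dim A=\dim B$. Moreover, $\mathfrak{a}=A\cap\mathfrak{a}B$ for every ideal
$\mathfrak{a}\lhd A$, so $A$ is noetherian. It remains to compare the
embedding dimensions $\edim A=\dim_{k_A}\m_A/\m_A^2$ and
$\edim B=\dim_k\m/\m^2$.

Let $\M\lhd A[T]$ be the preimage of $\m$ under $T\mapsto x$. It is a maximal
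ideal with residue field $k$. Since $\m/\m^2=\M/(\M^2+(f))$, we have
\begin{equation} \label{eq3.1}
      \dim_k\M/\M^2\leq\edim B+1.
\end{equation}
On the other hand, $\M$ contains $\m_A$, so $\M=(\m_A,q)$ for a monic
polynomial $q\in A[T]$ which is irreducible modulo $\m_A$. Reduction to
$k_A[T]$ shows that $q\notin\M^2$. Since $A[T]/(q)$ is a free $A$-module, we
have $\M/(\M^2+(q))\cong(\m_A/\m_A^2)\otimes_{k_A}k$. Therefore
\begin{equation} \label{eq3.2}
      \dim_k\M/\M^2=\edim A+1.
\end{equation}
(In the setting of \cite{Wewers10} one has $k_A=k$. Then $q$ is linear, and
\eqref{eq3.2} just says that adjoining a variable adds one parameter.)

From \eqref{eq3.1}, \eqref{eq3.2} and the regularity of $B$ we obtain
\[
     \dim A\leq\edim A\leq\edim B=\dim B=\dim A.
\]
So $A$ is regular. \qed

\end{document}
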